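\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cj}[2]{{}^{#1}#2}

\title[The Tits alternative for Bloch-Kato pro-$p$ groups]{An elementary proof of the Tits alternative for Bloch-Kato pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$ odd, a theorem of Quadrelli states that a Bloch-Kato pro-$p$ group either has a non-abelian closed free subgroup, or is $\theta$-abelian for some orientation $\theta$. We give a short proof which only examines subgroups generated by two elements. It uses neither Lie algebras nor the classification of modular $p$-groups, and it treats finitely and infinitely generated groups at once. The same argument classifies the torsion-free locally powerful pro-$p$ groups, for every prime $p$.
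\end{abstract}

\maketitle

\section{Introduction}

A pro-$p$ group is called \emph{Bloch-Kato}, after \cite{blms}, when each of its closed subgroups has a quadratic $\F_p$-cohomology algebra. The motivating examples come from Galois theory: by the Rost-Voevodsky theorem \cite{voevodsky,weibel}, the maximal pro-$p$ Galois group of a field with a primitive $p$th root of unity is of this kind.

The purpose of this note is to simplify the proof of the Tits alternative for these groups, which is the main result of C.~Quadrelli's paper \cite{quadrelli}. We keep the terminology of that paper. A pro-$p$ group is \emph{locally powerful} if all its finitely generated closed subgroups are powerful. An \emph{orientation} of a pro-$p$ group $G$ is a continuous homomorphism $\theta\colon G\to\Z_p^\times$, and $G$ is \emph{$\theta$-abelian} if
\[ghg^{-1}=h^{\theta(g)}\qquad\text{for all }g\in G\text{ and }h\in\ker(\theta).\]
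Put $\Lambda=1+p\Z_p$ if $p$ is odd, and $\Lambda=1+4\Z_2$ if $p=2$. In \S\ref{subsec:A} we prove the following classification.

\begin{thmA}
Let $p$ be any prime and let $G$ be a torsion-free pro-$p$ group. Then $G$ is locally powerful if, and only if, it is $\theta$-abelian for some orientation $\theta$ with values in $\Lambda$.
\end{thmA}

For $p$ odd every orientation has values in $\Lambda$. For $p=2$ this restriction, which appears in \cite[Proposition 3.4]{quadrelli}, is necessary (see Remark~\ref{rem:two}). The alternative itself is proved in Section~\ref{sec:tits} (see Theorem~\ref{thm:equiv}).

\begin{thmB}
For $p$ odd, a Bloch-Kato pro-$p$ group which has no non-abelian closed free pro-$p$ subgroup is $\theta$-abelian for some orientation $\theta$.
\end{thmB}

A version of Theorem~B for maximal pro-$p$ Galois groups goes back to R.~Ware \cite{ware}. In \cite{quadrelli}, Theorem~B is reduced to Theorem~A through the cohomological criterion for powerfulness of Symonds and Weigel \cite{sw}. Theorem~A is then proved for finitely generated groups by means of the correspondence between uniform groups and Lie algebras, a case analysis in dimension three, and an induction on the number of generators. A further argument covers infinitely generated groups \cite[Proposition 3.5]{cmq}. There is also a route avoiding Lie algebras, recorded by Klopsch and Snopce \cite[Theorem 1.11 and Corollary 1.12]{ks}. It rests on the theorem of Lubotzky and Mann \cite{lm} that a finite $p$-group whose subgroups are all powerful is modular, and on Iwasawa's classification of modular $p$-groups \cite{iwasawa}.

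The proof below uses none of these results. Under the hypotheses of either theorem, two non-commuting elements generate a group $\Z_p\rtimes\Z_p$. This is known, both for Demushkin groups \cite{labute} and for powerful groups \cite{lm}, but we include a proof. The real difficulty is to pass from these subgroups to the whole group, and this is done in Proposition~\ref{prop:main}. The idea is to regard a relation $tbt^{-1}=b^v$, with $b\neq1$, as saying that $v$ is an eigenvalue of $t$. An element turns out to have at most one eigenvalue $v\neq1$. A commutator $c$ is conjugate to a power $c^u$ with $u\neq1$, so such an eigenvalue of $c$ would satisfy $v^u=v$, which is impossible. Hence all commutators commute, and the orientation can be read off from a maximal abelian subgroup.

We have not found this argument (Steps 2 and 3 of the proposition) in the literature. Step~1 is a familiar one: the scalar action on abelian normal subgroups is obtained from two-generated subgroups, in another setting, in \cite[\S3]{smooth}; see also \cite[Theorem 1.4]{st}. Detecting a vanishing cup product by a Heisenberg quotient is classical (see \cite{dwyer}, and \cite[\S3.2]{cmq} for the present context).

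\section{Preliminaries}

All subgroups are closed, all homomorphisms are continuous, and generation is meant topologically. We write $\cj{g}{h}=ghg^{-1}$ and $[g,h]=\cj{g}{h}\cdot h^{-1}$. For a pro-$p$ group $K$, the symbols $K'$, $\Phi(K)$ and $d(K)$ denote the commutator subgroup, the Frattini subgroup and the minimal number of generators. We call $K$ \emph{powerful} if $K'\le K^p$ for $p$ odd, or $K'\le K^4$ for $p=2$. This property passes to quotients.

If $g$ is an element of a torsion-free pro-$p$ group and $\lambda\in\Z_p$, then $g^\lambda=1$ only when $g=1$ or $\lambda=0$. We use this constantly, in particular in the group $\Lambda$, which is isomorphic to $\Z_p$.

Let $\U$ be the Heisenberg group of upper unitriangular $3\times3$ matrices over $\F_p$. Thus $\U\cong\F_p^2\rtimes C_p$, with a generator of $C_p$ acting as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $p$ odd $\U$ is non-abelian of exponent $p$, and for $p=2$ it is dihedral of order $8$. In neither case is it powerful.

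Put $H^n(K)=H^n(K,\F_p)$. Besides the elementary properties of the Frattini subgroup and of the cup product, each of the two theorems needs one textbook fact: the first below for Theorem~B, the second for Theorem~A.

\begin{fact}[{\cite[Ch.~III, \S9]{nsw}}]\label{fact:coh}
A finitely generated pro-$p$ group $K$ has $d(K)=\dim H^1(K)$, and it has a presentation with $d(K)$ generators and $\dim H^2(K)$ relations. It is free if, and only if, $H^2(K)=0$.
\end{fact}

\begin{fact}[{\cite[Lemma 3.4]{ddms}}]\label{fact:pow}
In a finitely generated powerful pro-$p$ group $K$, every element of $\Phi(K)$ is the $p$th power of an element of $K$.
\end{fact}

\section{Affine and locally powerful pro-$p$ groups}

\subsection{Affine pro-$p$ groups}
We call a pro-$p$ group \emph{affine} if it has the form
\[K=\gen{y}\rtimes\gen{x},\qquad\gen{x}\cong\gen{y}\cong\Z_p,\qquad \cj{x}{y}=y^u\ \text{ with }u\in\Lambda\smallsetminus\{1\}.\]
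Such a group carries the orientation $\theta_K\colon K\to\Lambda$ given by $\theta_K(y^\alpha x^\beta)=u^\beta$. Its kernel is $\gen{y}$, and $K'=\gen{y^{u-1}}\neq1$. The following properties are immediate.
\begin{itemize}
\item[(a)] $\theta_K$ is non-trivial, and $\cj{g}{h}=h^{\theta_K(g)}$ for all $g\in K$ and $h\in\ker(\theta_K)$.
\item[(b)] $\ker(\theta_K)$ contains $K'$, and it is the centralizer of $K'$ in $K$.
\item[(c)] $\theta_K(g)$ is the exponent by which $g$ acts on $K'\cong\Z_p$. Hence $\theta_K$ does not depend on the choice of $x$ and $y$, and $\theta_K\circ\sigma=\theta_K$ for every automorphism $\sigma$ of $K$.
\end{itemize}

\begin{prop}\label{prop:affine}
Let $K$ be a torsion-free non-abelian pro-$p$ group with $d(K)=2$. If $K$ maps onto $\Z_p$ but not onto $\U$, then $K$ is affine.
\end{prop}

\begin{proof}
An epimorphism onto $\Z_p$ splits, so $K=N\rtimes\gen{x}$ with $\gen{x}\cong\Z_p$.

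Suppose that $N$ is not procyclic. Then $N$ has an image of order at least $p^2$ in some finite quotient of $K/\Phi(N)$. Since chief factors of a finite $p$-group have order $p$, there is a normal subgroup $M$ of $K$ with $\Phi(N)\le M\le N$ and $|N:M|=p^2$. Thus $K/M\cong\F_p^2\rtimes\gen{x}$. The action of $x$ on $\F_p^2$ is non-trivial, because $\F_p^2\times\Z_p$ needs three generators. It has $p$-power order, so in a suitable basis it is given by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Factoring out the central subgroup $\gen{x^p}$ we obtain $\U$, against the hypothesis.

Therefore $N=\gen{y}\cong\Z_p$, and $\cj{x}{y}=y^u$ with $u\in1+p\Z_p$. Here $u\neq1$, as $K$ is not abelian. If $p=2$ and $u\equiv3\bmod4$, then $K/\gen{y^4,x^2}$ is dihedral of order $8$, which is excluded. So $u\in\Lambda$.
\end{proof}

\subsection{From two generators to the whole group}

\begin{prop}\label{prop:main}
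Let $G$ be a torsion-free pro-$p$ group in which any two non-commuting elements generate an affine group. Then $G$ is $\theta$-abelian for some orientation $\theta\colon G\to\Lambda$.
\end{prop}

\begin{proof}
We may assume $G\neq1$.

\medskip
\noindent\textit{Step 1: If $t\in G$ normalizes an abelian subgroup $A$, then there is $u\in\Lambda$ such that $\cj{t}{a}=a^u$ for all $a\in A$.}

Let $a\in A$ be an element not commuting with $t$, so that $K=\gen{t,a}$ is affine. The subgroup $A\cap K$ is normal in $K$ with procyclic quotient. Hence $K'\le A$, and $a$ centralizes $K'$. By (b) and (a), $\cj{t}{a}=a^{\theta_K(t)}$.

So conjugation by $t$ raises each element of the torsion-free $\Z_p$-module $A$ to some exponent in $\Lambda$. Every non-zero vector of $A\otimes_{\Z_p}\Q_p$ is therefore an eigenvector of $t$, and a linear map with this property is a scalar.

\medskip
\noindent\textit{Step 2: Let $t,a,b\in G$ with $a,b\neq1$. If $\cj{t}{a}=a^u$ and $\cj{t}{b}=b^v$ with $u,v\in\Lambda\smallsetminus\{1\}$, then $u=v$.}

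The element $t$ normalizes $L=\gen{a,b}$. If $L$ were affine, (c) would give
\[\theta_L(a)=\theta_L(\cj{t}{a})=\theta_L(a)^u,\]
whence $\theta_L(a)=1$. Likewise $\theta_L(b)=1$, so $\theta_L$ would be trivial, contrary to (a). Thus $L$ is abelian, and $u=v$ by Step~1.

\medskip
\noindent\textit{Step 3: If a commutator $c=[g,h]$ of elements of $G$ lies in an affine subgroup $L$, then $\theta_L(c)=1$.}

We may assume $c\neq1$. By (a) and (b), applied to the affine group $\gen{g,h}$, there is $t\in G$ with $\cj{t}{c}=c^u$ and $u\in\Lambda\smallsetminus\{1\}$. Put $v=\theta_L(c)$, and choose $b\neq1$ in $\ker(\theta_L)$. Then
\[\cj{c^u}{b}=b^{v^u}\qquad\text{and}\qquad\cj{c^u}{(\cj{t}{b})}=(\cj{t}{b})^{v}.\]
The first equality holds because $\theta_L(c^u)=v^u$, and the second is the conjugate by $t$ of $\cj{c}{b}=b^v$. If $v\neq1$, then also $v^u\neq1$, and Step~2 for the element $c^u$ yields $v^u=v$. This is impossible, since $u\neq1$ and $\Lambda$ is torsion-free.

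\medskip
\noindent\textit{Step 4: The orientation.}

If two commutators did not commute, they would generate an affine group $L$, and $\theta_L$ would be trivial by Step~3. Hence $G'$ is abelian. Let $A$ be a maximal abelian subgroup of $G$ containing $G'$. Then $A$ is normal and equal to its own centralizer; in particular $A\neq1$.

By Step~1, each $g\in G$ acts on $A$ by a unique exponent $\theta(g)\in\Lambda$. The map $\theta$ describes the action of $G$ on the normal subgroup $\gen{a}\cong\Z_p$, for any $a\neq1$ in $A$, so it is a continuous homomorphism. Its kernel is the centralizer of $A$, namely $A$. This says precisely that $G$ is $\theta$-abelian.
\end{proof}

\subsection{Proof of Theorem A}\label{subsec:A}

\begin{proof}[Proof of Theorem A]
Suppose that $G$ is $\theta$-abelian with $\theta(G)\le\Lambda$, and let $H\le G$. As $\theta(H)$ is procyclic, $H=A\gen{t}$ for some $t\in H$, where $A=H\cap\ker(\theta)$ is abelian. The subgroup $A^{\theta(t)-1}$ is normal in $H$ with abelian quotient. It lies in $H^p$, and in $H^4$ if $p=2$. So $H$ is powerful.

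Conversely, suppose that $G$ is locally powerful, and let $K=\gen{g,h}$ with $c=[g,h]\neq1$. Being powerful, $K$ does not map onto $\U$. By Propositions~\ref{prop:affine} and~\ref{prop:main}, it is enough to show that $K$ maps onto $\Z_p$.

We use the standard argument which shows that $K$ is metacyclic. Starting from $c\in\Phi(K)$, use Fact~\ref{fact:pow} to extract $p$th roots for as long as they lie in $\Phi(K)$. The process stops, because $c$ is non-trivial in some finite quotient. Thus $c=z^{p^k}$ with $k\geq1$ and $z\notin\Phi(K)$, and $K=\gen{z,w}$ for some $w$. Let $N$ be the normal closure of $z$ in $K$. As $K'$ is the normal closure of $c$, we have $K'\le N^p\le\Phi(N)$. Hence all conjugates of $z$ agree modulo $\Phi(N)$, and $N=\gen{z}\cong\Z_p$.

If $w^\lambda\in N$ for some $\lambda\neq0$, then $w$ fixes a non-trivial element of $N$. It then centralizes $N$, and $K$ is abelian, a contradiction. Therefore $K/N\cong\Z_p$.
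\end{proof}

\begin{rem}\label{rem:two}
Let $p=2$. The group $\Z_2\rtimes\Z_2$ with $\cj{x}{y}=y^3$ is torsion-free, and it is $\theta$-abelian for $\theta(x)=3$, $\theta(y)=1$. It maps onto $\U$, so it is not powerful. Thus $\Lambda$ cannot be replaced by $\Z_2^\times$ in Theorem~A.
\end{rem}

\section{The Tits alternative}\label{sec:tits}

\subsection{Two-generated subgroups and the cup product}

\begin{prop}\label{prop:bk}
Let $p$ be odd and let $G$ be a Bloch-Kato pro-$p$ group. Then $G$ is torsion-free, and any two non-commuting elements of $G$ generate a group which is free or affine.
\end{prop}

\begin{proof}
For every $K\le G$ the space $H^2(K)$ is spanned by cup products of elements of $H^1(K)$. These products are alternating, because $p$ is odd. If $d(K)=1$, it follows that $H^2(K)=0$, so $K\cong\Z_p$ by Fact~\ref{fact:coh}. Hence $G$ is torsion-free.

Now let $K\le G$ be non-abelian and not free, with $d(K)=2$. For any basis $\chi,\psi$ of $H^1(K)$, the class $\chi\cup\psi$ spans $H^2(K)$, and $H^2(K)\neq0$ by Fact~\ref{fact:coh}. So $K$ has a presentation with two generators and one relation. Consequently $K/K'$ is the quotient of $\Z_p^2$ by a procyclic subgroup, and $K$ maps onto $\Z_p$.

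Suppose that there is an epimorphism
\[K\longrightarrow\U,\qquad g\longmapsto\begin{pmatrix}1&\chi(g)&f(g)\\0&1&\psi(g)\\0&0&1\end{pmatrix}.\]
Then $\chi$ and $\psi$ are linearly independent homomorphisms, so they form a basis of $H^1(K)$. Matrix multiplication gives $\chi(g)\psi(h)=f(gh)-f(g)-f(h)$. Hence $\chi\cup\psi=0$, a contradiction. By Proposition~\ref{prop:affine}, $K$ is affine.
\end{proof}

\subsection{Proof of Theorem B}
Theorem~B is the implication (i)$\Rightarrow$(iii) of the next statement, which is \cite[Theorem 4.6]{quadrelli}.

\begin{thm}\label{thm:equiv}
For a Bloch-Kato pro-$p$ group $G$, with $p$ odd, the following conditions are equivalent:
\begin{itemize}
\item[(i)] no subgroup of $G$ is a non-abelian free pro-$p$ group;
\item[(ii)] $G$ is locally powerful;
\item[(iii)] $G$ is $\theta$-abelian for some orientation $\theta$.
\end{itemize}
When $G$ is finitely generated, they hold if, and only if, $G$ is $p$-adic analytic.
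\end{thm}

\begin{proof}
Assume (i). By Proposition~\ref{prop:bk}, $G$ is torsion-free and any two non-commuting elements generate an affine group. Proposition~\ref{prop:main} gives (iii).

The implication (iii)$\Rightarrow$(ii) is the easy half of Theorem~A. A non-abelian free pro-$p$ group contains one of rank two, which maps onto $\U$ and so is not powerful. Hence (ii) implies (i).

For the last assertion, recall that a pro-$p$ group is $p$-adic analytic exactly when $d(K)$ is bounded over its subgroups $K$, and that finitely generated powerful groups have this property \cite[Corollary 8.34 and Theorem 3.8]{ddms}. So a finitely generated group satisfying (ii) is analytic. An analytic group satisfies (i), because by Schreier's formula $d(K)$ is unbounded on the open subgroups of a free pro-$p$ group of rank two.
\end{proof}

\begin{rem}
The Bloch-Kato hypothesis was used only to ensure that $H^2(K)$ is spanned by cup products for the subgroups $K$ with $d(K)\le2$. The parity of $p$ was used in Proposition~\ref{prop:bk} only to ensure that $\chi\cup\chi=0$ for all $\chi\in H^1(K)$. So Theorem~B holds, with the same proof and with $\theta(G)\le1+4\Z_2$, for every pro-$2$ group whose subgroups with at most two generators have these two properties.
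\end{rem}

\end{document}
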